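\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hab}{\mathcal{H}}
\newcommand{\seq}{\mathrel{\text{\upshape``}{=}\text{\upshape''}}}
\newcommand{\qbin}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}

\begin{document}
\title{Strange identities for all partial theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lovejoy used Bailey pairs to find four families of strange identities, and asked for such identities for other partial theta series, especially those attached to torus knots. We give $q$-hypergeometric strange identities for every partial theta series of weight $1/2$ or $3/2$ with periodic coefficients, at every root of unity. For each torus knot this produces an explicit element of the Habiro ring. We also determine exactly which of these partial theta series come from the Habiro ring, answering a question of Guerzhoy, Kent and Rolen.
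\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
A \emph{partial theta series} of weight $\nu+\frac12$, where $\nu\in\{0,1\}$, is a series
\begin{equation}\label{thetadef}
\theta_\nu(\chi;q)=\sum_{n\geq1}n^\nu\chi(n)q^{\frac{n^2-a}{b}}.
\end{equation}
Here $a$ and $b>0$ are integers, and $\chi:\Z\to\Z$ is a periodic function which vanishes unless $n^2\equiv a\pmod b$. We assume that $\chi$ is odd if $\nu=0$ and even if $\nu=1$, since the opposite parity gives ordinary theta functions. As usual, we write
\begin{equation*}
(z)_n=(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i),\qquad \qbin{n}{j}=\frac{(q)_n}{(q)_j(q)_{n-j}},
\end{equation*}
with $1/(q)_n=0$ for $n<0$.

Let $\zeta$ be a root of unity and let $u_n(q)$ be rational functions. We say that the \emph{strange identity} $\sum_n u_n(q)\seq f(q)$ holds at $\zeta$ if the order of $u_n$ at $\zeta$ tends to infinity and the formal Laurent series $\sum_n u_n(\zeta e^{-h})$ is the asymptotic expansion of $f(\zeta e^{-h})$ as $h\to0^+$. The first example was Zagier's \cite{Za},
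\begin{equation}\label{Zagier}
\sum_{n\geq0}(q)_n\seq-\frac12\sum_{n\geq1}n\left(\frac{12}{n}\right)q^{\frac{n^2-1}{24}},
\end{equation}
which holds at every root of unity and is attached to the trefoil knot. It was extended to the torus knots $T_{2,2k+1}$ by Hikami \cite{Hi1} and, following work of Hikami and Kirillov \cite{HK2}, to the knots $T_{3,2^k}$ by Bijaoui et al.\ \cite{Bi}. Lovejoy \cite[Theorem 1.1]{Lo} used Bailey pairs to obtain four more families with $\nu=1$, each valid on a proper subset of the roots of unity. He asked for strange identities for other series \eqref{thetadef}, and singled out the series attached to the general torus knot $T_{s,t}$ \cite[Section 6]{Lo}.

Our first result treats all of the series \eqref{thetadef} and all roots of unity. For an integer $A\geq1$ define the polynomials
\begin{equation}\label{Hdef}
H_n^{(A)}(z;q)=\sum_{j=0}^n(-z)^jq^{Aj^2+\binom{j+1}{2}}\qbin{n}{j}.
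\end{equation}
A multisum for these polynomials, which makes their vanishing at roots of unity visible, is given in Lemma \ref{chain}.

\begin{theorem}\label{main}
Let $A\geq1$ and $B$ be integers, and let $\zeta$ be any root of unity, of order $d$.
\begin{itemize}
\item[($i$)] At $\zeta$ we have
\begin{equation}\label{id1}
\sum_{n\geq1}\frac{q^n}{1-q^n}H^{(A)}_{n-1}(q^B;q)\seq\sum_{j\geq0}(2Aj+B)q^{Aj^2+Bj}.
\end{equation}
The terms with $n\neq d$ are regular at $\zeta$. The term $n=d$ has a pole, necessarily simple, exactly when the right-hand side is unbounded as $q\to\zeta$ radially.
\item[($ii$)] Put $\Psi_{A,B}(q)=\sum_{j\geq0}q^{Aj^2+Bj}-\sum_{j\geq1}q^{Aj^2-Bj}$. If $\gcd(A,d)\mid B$, then at $\zeta$ we have
\begin{equation}\label{id2}
-\sum_{n\geq1}\frac{q^{An}(q^{B-A};q^A)_n}{(q^A;q^A)_n}H^{(1)}_{n-1}(q^B;q^A)\seq\Psi_{A,B}(q).
\end{equation}
If $\gcd(A,d)\nmid B$, then at $\zeta$ we have
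\begin{equation}\label{id3}
-2\sum_{n\geq1}\frac{q^{An-B}}{(q^{A-B};q^A)_n}H^{(1)}_{n-1}(1;q^A)\seq\Psi_{A,B}(q).
\end{equation}
In both cases every term is regular at $\zeta$.
\end{itemize}
\end{theorem}

To see that this covers every series \eqref{thetadef}, choose a period $M$ of $\chi$ divisible by $b$, and put $A=M^2/b$ and $B_r=2Mr/b$. Splitting $n$ into classes modulo $M$ gives
\begin{align*}
\theta_1(\chi;q)&=\frac{b}{2M}\sum_{0\leq r<M}\chi(r)q^{\frac{r^2-a}{b}}\sum_{j\geq0}(2Aj+B_r)q^{Aj^2+B_rj},\\
\theta_0(\chi;q)&=\sum_{0<r<M/2}\chi(r)q^{\frac{r^2-a}{b}}\Psi_{A,B_r}(q).
\end{align*}
In particular, each partial theta series in Lovejoy's theorem has a single strange identity valid at all roots of unity, including those excluded there.

The left-hand side of \eqref{Zagier} belongs to the \emph{Habiro ring} \cite{Ha1}
\begin{equation*}
\Hab=\varprojlim_n\Z[q]/((q)_n)=\Big\{\sum_{n\geq0}(q)_nf_n(q):f_n\in\Z[q]\Big\}.
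\end{equation*}
For torus knots our series have the same property. Let $s,t\geq2$ be coprime, let $0<u<s$ and $0<v<t$, and define
\begin{equation}\label{toruschar}
\chi_{2st}^{(u,v)}(n)=
\begin{cases}
1,&\text{if $n\equiv\pm(tu-sv)\pmod{2st}$},\\
-1,&\text{if $n\equiv\pm(tu+sv)\pmod{2st}$},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
This is unchanged by $(u,v)\mapsto(s-u,t-v)$, so we may assume that $tu>sv$.

\begin{theorem}\label{torus}
At every root of unity we have
\begin{equation}\label{torusid}
\begin{aligned}
\sum_{n\geq1}\frac{q^n}{1-q^n}&\sum_{j=0}^{n-1}(-1)^jq^{\binom{j+1}{2}}\qbin{n-1}{j}\left(q^{(sj+u)(tj+v)}-q^{stj^2+(tu-sv)j}\right)\\
&\seq-\frac12\sum_{n\geq1}n\chi_{2st}^{(u,v)}(n)q^{\frac{n^2-(tu-sv)^2}{4st}}.
\end{aligned}
\end{equation}
The $n$th term on the left lies in $(q)_{\lfloor n/4\rfloor}\Z[q]$. Hence the left-hand side belongs to $\Hab$.
\end{theorem}

The case $(u,v)=(s-1,1)$ is the one requested by Lovejoy. In that case knot theory already supplies an element of $\Hab$ with the right values at roots of unity \cite{HK1,HL}, computed from a braid presentation. Theorem \ref{torus} gives agreement to all orders, for all $(u,v)$, with two summations however large $s$ and $t$ are.

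We say that $F\in\Hab$ \emph{represents} $f$ if $F\seq f$ at every root of unity. Guerzhoy, Kent and Rolen \cite[Section 1]{GKR} asked which partial theta series satisfy a strange identity with an element of $\Hab$. We give a finite test for $\theta_\nu(\chi;q)$ to be represented. Let $W_M$ be the group of residues modulo $M$ which are congruent to $\pm1$ modulo each prime power dividing $M$. For a prime $p$, let $W_{M,p}$ be the subgroup of those congruent to $1$ modulo the $p$-part of $M$. Call a function $\chi$ of period $M$ \emph{$p$-balanced} if
\begin{equation}\label{balanced}
\sum_{\epsilon\in W_{M,p}}\chi(\epsilon n)=0\qquad\text{for all }n\in\Z.
\end{equation}
This does not depend on the period chosen, since $W_{L,p}\to W_{M,p}$ is onto when $M\mid L$. All primes $p\nmid M$ give the same condition. Let $\Hab_{(p)}$ be defined like $\Hab$, but with coefficients in the ring $\Z_{(p)}$ of rationals with denominator prime to $p$.

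\begin{theorem}\label{class}
Let $\theta_\nu(\chi;q)$ be as in \eqref{thetadef}.
\begin{itemize}
\item[($i$)] For a prime $p$, the series $\theta_\nu(\chi;q)$ is represented by an element of $\Hab_{(p)}$ if and only if $\chi$ is $p$-balanced.
\item[($ii$)] If $\chi$ is $p$-balanced for every prime $p$, then $\frac12\theta_\nu(\chi;q)$ is represented by an element of $\Hab$. Otherwise no nonzero integer multiple of $\theta_\nu(\chi;q)$ is.
\item[($iii$)] The series $\frac12\theta_1(\chi;q)$ is represented by an element of $\Hab$ if and only if it has a finite radial limit at every root of unity. This happens if and only if $\sum_{n\in\Z}\chi(n)e^{2\pi in^2\tau/b}$ is a cusp form.
\end{itemize}
\end{theorem}

Thus in weight $3/2$ the obvious necessary condition is sufficient. (In this weight, \eqref{balanced} is a form of the criterion of Serre and Stark \cite{SS} for a theta series to be cuspidal.) The four families in \cite[Theorem 1.1]{Lo} all fail the condition, because their coefficients have constant sign, either as they stand or after $q\mapsto-q$. So the poles allowed in \eqref{id1} cannot be avoided.

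In weight $1/2$ the radial limits always exist, and the obstruction is arithmetic. For example, $\sum_{n\geq0}(-1)^nq^{n(n+1)/2}$ is represented in $\Hab_{(p)}$ exactly when $p\neq2$. On the other hand, all of the series attached to Brieskorn homology spheres pass the test.

\begin{corollary}\label{brieskorn}
Let $m_1,m_2,m_3\geq2$ be pairwise coprime, let $N=m_1m_2m_3$, and let $0<u_i<m_i$. For $\eta\in\{\pm1\}^3$ put $n_\eta=N(1+\sum_i\eta_iu_i/m_i)$. Define $\chi(n)=\eta_1\eta_2\eta_3$ if $n\equiv n_\eta\pmod{2N}$, and $\chi(n)=0$ otherwise. If $a$ is any one of the numbers $n_\eta^2$, then
$\frac12\sum_{n\geq1}\chi(n)q^{(n^2-a)/(4N)}$
is represented by an element of $\Hab$.
\end{corollary}

Elements of $\Hab$ with the right values at roots of unity were known when $u_1=u_2=u_3=1$, from the Witten--Reshetikhin--Turaev invariants \cite{Ha2,Hi2,LZ}. Lovejoy, Osburn and Storzer \cite{LOS} recently gave explicit ones for several further families with $(m_1,m_2,m_3)=(2,3,6k\pm1)$.

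In Section 2 we study the polynomials \eqref{Hdef} and use them to expand a truncated theta series. In Section 3 we let the point of truncation become a real variable and deduce Theorem \ref{main}. Torus knots are treated in Section 4, and Theorem \ref{class} and its corollary in Section 5. Section 6 contains some final comments.

\section{The Bailey chain and truncated theta series}
We need two classical identities, the $q$-binomial theorem
\begin{equation}\label{qbinthm}
(z)_n=\sum_{j=0}^n(-z)^jq^{\binom j2}\qbin{n}{j}
\end{equation}
and the case $c=0$ of the $q$-Chu--Vandermonde sum \cite[(II.6)]{GR},
\begin{equation}\label{chu}
z^N=\sum_{n=0}^N\frac{(q^{-N})_n(z)_nq^n}{(q)_n}\qquad(N\geq0).
\end{equation}

\begin{lemma}\label{chain}
For $A\geq1$ and $n\geq0$ we have
\begin{equation}\label{multisum}
\begin{aligned}
H_n^{(A)}(z;q)=\sum_{0\leq n_1\leq\cdots\leq n_A\leq n/2}&(-z)^{n_A}q^{\binom{n_A+1}{2}+\sum_{i=1}^A\left(n_i^2+n(n_A-n_i)\right)}\\
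&\times(q^{n_A+1})_{n-n_A}\frac{(zq^{An+n_A+1})_{n-2n_A}}{(q)_{n-2n_A}}\prod_{i=1}^{A-1}\qbin{n_{i+1}}{n_i}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq m\leq\min(j,n-j)$. The case $N=j-m$, $z=q^{-(n-j-m)}$ of \eqref{chu} can be written as
\begin{equation*}
\frac{q^{-j(n-j)}}{(q)_{j-m}(q)_{n-j-m}}=\sum_{m'\geq m}\frac{q^{m'(m'-n)}}{(q)_{m'-m}(q)_{j-m'}(q)_{n-j-m'}}.
\end{equation*}
This is the identity behind one step of the Bailey chain \cite{An}. Applying it $A$ times, starting from $m=0$, gives
\begin{equation*}
\frac{q^{-Aj(n-j)}}{(q)_j(q)_{n-j}}=\sum_{0\leq n_1\leq\cdots\leq n_A}\frac{q^{\sum_in_i(n_i-n)}}{(q)_{n_A}(q)_{j-n_A}(q)_{n-j-n_A}}\prod_{i=1}^{A-1}\qbin{n_{i+1}}{n_i}.
\end{equation*}
Multiply by $(q)_n(-zq^{An})^jq^{\binom{j+1}{2}}$ and sum over $j$. The left-hand side becomes $H^{(A)}_n(z;q)$. On the right, \eqref{qbinthm} gives
\begin{equation*}
\sum_j\frac{(-zq^{An})^jq^{\binom{j+1}{2}}}{(q)_{j-n_A}(q)_{n-j-n_A}}=(-zq^{An})^{n_A}q^{\binom{n_A+1}{2}}\frac{(zq^{An+n_A+1})_{n-2n_A}}{(q)_{n-2n_A}},
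\end{equation*}
and \eqref{multisum} follows.
\end{proof}

The next statement is essentially a divisibility theorem of Beliakova, Chen and Le \cite{BCL}. The Bailey chain was used for a similar purpose in \cite{BBL}.

\begin{corollary}\label{vanish}
Let $\zeta$ be a root of unity, let $k\geq1$, and let $\delta$ be the order of $\zeta^k$. If $\zeta^B$ is a power of $\zeta^k$, then $H^{(A)}_{n-1}(q^B;q^k)$ vanishes at $\zeta$ to order at least $\lfloor n/(2\delta)\rfloor$.
\end{corollary}

\begin{proof}
Put $y=q^k$. For an integer $c$, one of any $\delta$ consecutive factors of $(q^By^c;y)_m$ vanishes at $\zeta$, while $(y;y)_m$ has order exactly $\lfloor m/\delta\rfloor$ there. So in the multisum \eqref{multisum} for $H^{(A)}_{n-1}(q^B;y)$ the quotient is regular at $\zeta$. The product $(y^{n_A+1};y)_{n-1-n_A}$ has at least $\lfloor n/2\rfloor$ factors, and therefore has order at least $\lfloor n/(2\delta)\rfloor$.
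\end{proof}

The polynomials \eqref{Hdef} are also the coefficients in a Newton expansion of the truncated theta series.

\begin{lemma}\label{newton}
For $N\geq0$ we have
\begin{equation*}
\sum_{j=0}^{N-1}z^jq^{Aj^2}=-\sum_{n\geq1}\frac{(q^{-N})_nq^n}{(q)_n}H^{(A)}_{n-1}(z;q).
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{chu},
\begin{equation*}
\sum_{j=0}^{N-1}z^j=\frac{1-z^N}{1-z}=-\sum_{n=1}^N\frac{(q^{-N})_nq^n}{(q)_n}(zq)_{n-1}.
\end{equation*}
Apply the linear map $z^j\mapsto z^jq^{Aj^2}$. By \eqref{qbinthm} it sends $(zq)_{n-1}$ to $H^{(A)}_{n-1}(z;q)$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Identity \eqref{id1} will come from differentiating Lemma \ref{newton} at $N=0$, and \eqref{id2} from evaluating it at $N=1-B/A$. The same differentiation applied to \eqref{chu} yields Euler's $q$-analogue of the logarithm \cite{KV}. Interpolation in $N$ is also how Habiro's cyclotomic expansion \cite{Ha2} leads from the colored Jones polynomial to an element of $\Hab$.

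From now on $q=\zeta e^{-h}$, the symbol $\sim$ denotes an asymptotic expansion as $h\to0^+$, and $O(h^\infty)$ means $O(h^K)$ for every $K$. Put
\begin{equation*}
P(x)=Ax^2+Bx,\qquad\phi(x)=e^{-hP(x)}.
\end{equation*}
For a periodic function $C:\Z\to\C$ with mean value $\mu(C)$, and for real $x$, let
\begin{equation*}
T_C(x)=\sum_{j\geq0}C(j)\phi(x+j).
\end{equation*}
Primes denote derivatives in $x$. The following standard lemma holds for any real $A>0$ and $B$.

\begin{lemma}\label{EM}
There is a series $R_C\in\C[x][[h]]$ such that for every real $x$,
\begin{equation*}
T_C(x)-\mu(C)\int_0^\infty\phi\sim R_C(x)\qquad\text{and}\qquad T_C'(x)\sim R_C'(x).
\end{equation*}
Moreover,
\begin{equation}\label{bilateral}
\sum_{j\in\Z}C(j)\phi(j)=\mu(C)\int_\R\phi+O(h^\infty),\qquad\sum_{j\in\Z}C(j)\phi'(j)=O(h^\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be a period of $C$, and let $f$ be $\phi$ or $\phi'$. With Bernoulli numbers $\mathsf B_1=-\frac12$, $\mathsf B_2=\frac16,\dots$, the Euler--Maclaurin formula reads
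\begin{equation}\label{EMformula}
\sum_{l\geq0}f(x+Ll)=\frac1L\int_x^\infty f-\sum_{k=1}^K\frac{\mathsf B_kL^{k-1}}{k!}f^{(k-1)}(x)+O\Big(\int_\R|f^{(K)}|\Big).
\end{equation}
Completing the square and rescaling shows that the error is $O(h^{(K-1)/2})$. The Taylor series in $h$ of $\phi^{(k)}(x)$ lies in $h^{\lceil k/2\rceil}\C[x][[h]]$, and that of $\int_0^x\phi$ lies in $\C[x][[h]]$. So for $f=\phi$, the left-hand side of \eqref{EMformula} minus $\frac1L\int_0^\infty\phi$ has an expansion in $\C[x][[h]]$. Since $\int_x^\infty\phi'=-\phi(x)$, the expansion for $f=\phi'$ is its derivative. Replace $x$ by $x+i$, multiply by $C(i)$, and sum over $0\leq i<L$ to obtain the first assertion. On the whole line the Euler--Maclaurin formula has no boundary terms, which gives \eqref{bilateral}.
\end{proof}

For an integer $\rho$, define the periodic function $C_\rho(j)=\zeta^{P(\rho+j)}$.

\begin{proposition}\label{interp}
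Let $k$ be a positive divisor of $A$ such that $\zeta^B$ is a power of $\zeta^k$, and put $y=q^k$. For an integer $\rho$, let $U(x)=T_{C_0}(0)-T_{C_\rho}(x)$ and
\begin{equation*}
V(x)=-\sum_{n\geq1}\frac{(\zeta^{-k\rho}e^{khx};y)_ny^n}{(y;y)_n}H^{(A/k)}_{n-1}(q^B;y).
\end{equation*}
Then each term of $V$ lies in $\C[x][[h]]$, the sum converges $h$-adically, and for every real $x$ we have $U(x)\sim V(x)$ and $U'(x)\sim V'(x)$.
\end{proposition}

\begin{proof}
Let $\delta$ be the order of $\zeta^k$. At least $\lfloor n/\delta\rfloor$ factors of $(\zeta^{-k\rho}e^{khx};y)_n$ are divisible by $h$ in $\C[x][[h]]$, and $(y;y)_n$ is $h^{\lfloor n/\delta\rfloor}$ times a unit. Together with Corollary \ref{vanish}, this proves the assertions about $V$ alone.

Since $\mu(C_0)=\mu(C_\rho)$, Lemma \ref{EM} provides $R\in\C[x][[h]]$ with $U(x)\sim R(x)$ and $U'(x)\sim R'(x)$. Let $N\geq0$ be an integer with $N\equiv\rho\pmod d$. Then
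\begin{equation*}
U(N)=\sum_{j=0}^{N-1}q^{P(j)}\qquad\text{and}\qquad\zeta^{-k\rho}e^{khN}=y^{-N},
\end{equation*}
so $R(N)=V(N)$ by Lemma \ref{newton} in base $y$. Each coefficient of $R-V$ is thus a polynomial in $x$ with infinitely many zeros, and $R=V$.
\end{proof}

\subsection{Proof of \eqref{id1}}
Take $k=1$ and $\rho=0$ in Proposition \ref{interp}. We have
\begin{equation*}
U'(0)=-\sum_{j\geq0}\zeta^{P(j)}\phi'(j)=h\sum_{j\geq0}(2Aj+B)q^{Aj^2+Bj}.
\end{equation*}
The derivative of $(e^{hx};q)_n$ at $x=0$ is $-h(q)_{n-1}$, and so
\begin{equation*}
V'(0)=h\sum_{n\geq1}\frac{q^n}{1-q^n}H^{(A)}_{n-1}(q^B;q).
\end{equation*}
Dividing by $h$ gives \eqref{id1}. The denominator $1-q^n$ has a simple zero at $\zeta$ if $d\mid n$, and no zero otherwise. For $n\geq2d$ this zero is cancelled, by Corollary \ref{vanish}. Hence the polar part of the expansion is that of the term $n=d$, which proves the rest of part ($i$). \qed

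\subsection{Proof of \eqref{id2}}
As $\gcd(A,d)\mid B$, there is an integer $m$ with $Am+B\equiv0\pmod d$. In particular $\zeta^B$ is a power of $\zeta^A$. Take $k=A$, $\rho=m+1$ and $x=1-B/A$ in Proposition \ref{interp}. From $P(\alpha)-P(\beta)=(\alpha-\beta)(A(\alpha+\beta)+B)$ we get
\begin{equation*}
P(\rho+j)\equiv P(-1-j)\pmod d,\qquad P(x+j)=P(-1-j).
\end{equation*}
Therefore $T_{C_\rho}(x)=\sum_{j\geq1}q^{P(-j)}$ and $U(x)=\Psi_{A,B}(q)$. Also
\begin{equation*}
\zeta^{-A\rho}e^{Ahx}=\zeta^{B-A}e^{-h(B-A)}=q^{B-A},
\end{equation*}
so $V(x)$ is, term by term, the left-hand side of \eqref{id2}. \qed

\subsection{Proof of \eqref{id3}}
Put $y=q^A$ and $z=q^B$, and let $\delta=d/\gcd(A,d)$ be the order of $\zeta^A$. The hypothesis says that $\zeta^{B\delta}\neq1$, so each $(y/z;y)_n$ is a unit of $\C[[h]]$. Since $C_m(j+\delta)=\zeta^{B\delta}C_m(j)$, every $C_m$ has mean value zero. By \eqref{bilateral},
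\begin{equation}\label{halve}
\Psi_{A,B}(q)=2\sum_{j\geq0}z^jy^{j^2}+O(h^\infty).
\end{equation}
For $m\geq0$, let $G(m)\in\C[[h]]$ be the asymptotic expansion of
\begin{equation*}
\sum_{j\geq0}z^jy^{(m+j)^2}=e^{hBm}\,T_{\zeta^{-Bm}C_m}(m).
\end{equation*}
The function $\zeta^{-Bm}C_m$ depends only on $m$ modulo $\delta$. By Lemma \ref{EM}, each coefficient of $G(m)$ is a polynomial in $m$ on each residue class modulo $\delta$. It is therefore annihilated by a power of $1-E^\delta$, where $E$ is the shift operator $(EG)(m)=G(m+1)$.

We have $((1-zE)G)(m)=y^{m^2}$ and the telescoping sum
\begin{equation*}
1-\frac{(yE;y)_N}{(y/z;y)_N}=-\sum_{n=1}^N\frac{y^n/z}{(y/z;y)_n}(yE;y)_{n-1}(1-zE).
\end{equation*}
Apply both sides to $G$ and evaluate at $m=0$. By \eqref{qbinthm}, the result is
\begin{equation*}
G(0)-\frac{\big((yE;y)_NG\big)(0)}{(y/z;y)_N}=-\sum_{n=1}^N\frac{y^n/z}{(y/z;y)_n}H^{(1)}_{n-1}(1;y).
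\end{equation*}
Any $\delta$ consecutive factors of $(yE;y)_N$ have product $1-E^\delta$ modulo $h$. Thus $(yE;y)_N$ lies in the ideal $(1-E^\delta,h)^{\lfloor N/\delta\rfloor}$, and the second term on the left tends to zero $h$-adically as $N\to\infty$. Now \eqref{id3} follows from \eqref{halve}. \qed

\section{Torus knots}
\begin{proof}[Proof of Theorem \ref{torus}]
Put $A=st$ and $B_\pm=tu\pm sv$, so that $0<B_\pm<2A$. The partial theta series in \eqref{torusid}, without the factor $-\frac12$, equals
\begin{equation*}
\sum_{j\in\Z}|2Aj+B_-|q^{Aj^2+B_-j}-q^{uv}\sum_{j\in\Z}|2Aj+B_+|q^{Aj^2+B_+j}.
\end{equation*}
By the second formula in \eqref{bilateral}, each of these sums is twice its part with $j\geq0$, up to $O(h^\infty)$. Two applications of \eqref{id1} give \eqref{torusid}, whose inner sum is
\begin{equation*}
D_n(q)=q^{uv}H^{(A)}_{n-1}(q^{B_+};q)-H^{(A)}_{n-1}(q^{B_-};q)\in\Z[q].
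\end{equation*}

Let $\zeta$ have order $d$. We first show that $D_d(\zeta)=0$. At $q=\zeta$ and for $0\leq j<d$,
\begin{equation*}
\qbin{d-1}{j}=\prod_{i=1}^j\frac{1-\zeta^{-i}}{1-\zeta^i}=(-1)^j\zeta^{-\binom{j+1}{2}},
\end{equation*}
and hence
\begin{equation*}
D_d(\zeta)=\sum_{j\bmod d}\zeta^{(sj+u)(tj+v)}-\sum_{j\bmod d}\zeta^{stj^2+(tu-sv)j}.
\end{equation*}
Since $s$ and $t$ are coprime, we can write $d=d_1d_2$ with $\gcd(d_1,d_2)=\gcd(d_1,t)=\gcd(d_2,s)=1$. Consider the permutation of $\Z/d\Z$ given by $j\mapsto j-v/t$ modulo $d_1$ and by $j\mapsto-j-u/s$ modulo $d_2$. It turns the first exponent into the second, so $D_d(\zeta)=0$.

By this and Corollary \ref{vanish}, the order of $D_n(q)/(1-q^n)$ at $\zeta$ is at least
\begin{equation*}
\begin{cases}
\lfloor n/(2d)\rfloor,&\text{if $d\nmid n$},\\
0,&\text{if $n=d$},\\
\lfloor k/2\rfloor-1,&\text{if $n=kd$ with $k\geq2$}.
\end{cases}
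\end{equation*}
In each case this is at least $\lfloor n/(4d)\rfloor$, which is the order of $(q)_{\lfloor n/4\rfloor}$ at $\zeta$. So $(1-q^n)(q)_{\lfloor n/4\rfloor}$ divides $D_n(q)$ in $\C[q]$. The divisor has leading coefficient $\pm1$, so the quotient lies in $\Z[q]$.
\end{proof}

\section{Proof of Theorem \ref{class}}
We begin with the sufficiency of \eqref{balanced}. The idea is to average the partial sums of the series, with weights whose denominators are prime to $p$. This is an elementary form of the regularization behind $p$-adic Bernoulli measures, which were applied to the expansion at $q=1$ in \cite{GKR}.

\begin{lemma}\label{suff}
Let $\psi:\Z\to\Z$ be periodic, $p$-balanced, and zero unless $n^2\equiv a\pmod b$. No parity is assumed. Put $g(n)=n^\nu\psi(n)q^{(n^2-a)/b}$. Then $\sum_{n\geq1}g(n)$ is represented by an element of $\Hab_{(p)}$, and $\sum_{n\in\Z}g(n)=O(h^\infty)$ at every root of unity.
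\end{lemma}

\begin{proof}
Let $M$ be a period of $\psi$ and fix $K\geq1$. Write $L=MbK!=p^em$ with $p\nmid m$. With $E$ the shift in $n$, define
\begin{equation*}
\Pi=\frac1m\sum_{i=0}^{m-1}E^{ip^e}.
\end{equation*}
Let $\zeta$ have order at most $K$ and choose $\xi$ with $\xi^b=\zeta$. Then $\xi^L=1$, and $g=Cf$, where
\begin{equation*}
C(n)=\psi(n)\xi^{n^2-a},\qquad f(x)=x^\nu e^{-h(x^2-a)/b}.
\end{equation*}
The group $W_{L,p}$ acts on $\Z/L\Z$ and preserves both $\xi^{n^2}$ and the class of $n$ modulo $p^e$. By \eqref{balanced}, the sum of $C$ over each orbit is zero. Hence $\Pi C=0$, and so
\begin{equation*}
\Pi(Cf)=\frac1m\sum_{i=0}^{m-1}(E^{ip^e}C)\cdot(E^{ip^e}-1)f.
\end{equation*}
Shifts of $C$ are also annihilated by $\Pi$, so this can be iterated. We find that $\Pi^kg$ is a fixed linear combination of shifts of $C$ multiplied by $k$-fold differences of $f$. Therefore
\begin{equation*}
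\sum_{n\in\Z}|(\Pi^kg)(n)|=O\Big(\int_\R|f^{(k)}|\Big)=O(h^{(k-\nu-1)/2}).
\end{equation*}
Take $k=2K+2$, so that this is $O(h^K)$. Write $\Pi^k=\sum_{i\geq0}w_iE^i$, a finite sum with $w_i\in\Z_{(p)}$ and $\sum_iw_i=1$. Then
\begin{equation*}
\sum_{n\in\Z}g(n)=\sum_{n\in\Z}(\Pi^kg)(n)=O(h^K).
\end{equation*}
As $K$ may be taken arbitrarily large, the second assertion follows.

For the first, consider the Laurent polynomial
\begin{equation*}
F_K(q)=\sum_{i\geq0}w_i\sum_{n=1}^ig(n)\in\Z_{(p)}[q,q^{-1}],
\end{equation*}
which does not depend on $\zeta$. At every root of unity of order at most $K$ we have
\begin{equation*}
\sum_{n\geq1}g(n)-F_K(q)=\sum_{n\geq1}(\Pi^kg)(n)=O(h^K).
\end{equation*}
Thus $F_{K+1}-F_K$ has order at least $K$ at each of these points, and so is divisible by $(q)_K$ in $\Z_{(p)}[q,q^{-1}]$. Since $q$ is a unit of $\Hab_{(p)}$, the $F_K$ converge to an element of $\Hab_{(p)}$, and this element represents $\sum_{n\geq1}g(n)$.
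\end{proof}

For necessity we need only the radial limits.

\begin{lemma}\label{nec}
If $\theta_1(\chi;q)$ has a finite radial limit at every root of unity, then $\chi$ is $p$-balanced for every $p$. If $\theta_0(\chi;q)$ is represented by an element of $\Hab_{(p)}$, then $\chi$ is $p$-balanced.
\end{lemma}

\begin{proof}
Let $M$ be a period of $\chi$, let $L$ be a multiple of $M$, and let $\Omega\subset\Z/L\Z$ be the $W_L$-orbit of an integer $n_0\geq1$. If $n^2\equiv m^2\pmod{L^2}$, then $n\equiv\pm m$ modulo each prime power dividing $L$, so $n$ and $m$ lie in the same orbit. Hence there is a function $w:\Z/L^2\Z\to\{0,1\}$ such that, for $n$ in the support of $\chi$, we have $w((n^2-a)/b)=1$ exactly when $n\bmod L\in\Omega$. Write $w(k)=\sum_\zeta c_\zeta\zeta^k$, the sum being over the $L^2$th roots of unity. Then
\begin{equation}\label{sieve}
\sum_\zeta c_\zeta\,\theta_\nu(\chi;\zeta e^{-h})=\sum_{\substack{n\geq1\\ n\bmod L\in\Omega}}n^\nu\chi(n)e^{-h(n^2-a)/b}.
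\end{equation}
Below, sums over $\Omega$ use the representatives $1\leq n\leq L$.

Suppose that $\nu=1$ and take $L=M$. By \eqref{EMformula} with $P(x)=x^2/b$, the right-hand side of \eqref{sieve} is
\begin{equation*}
\frac{b}{2Lh}\sum_{n\in\Omega}\chi(n)+O(1).
\end{equation*}
The left-hand side is bounded, so $\chi$ sums to zero over every $W_M$-orbit. Since $\chi$ is even and $W_M=\pm W_{M,p}$, this gives \eqref{balanced} for every $p$.

Now suppose that $\nu=0$ and that $F\in\Hab_{(p)}$ represents $\theta_0(\chi;q)$. As $\chi$ is odd, $\sum_{n\in\Omega}\chi(n)=0$. By \eqref{EMformula}, the right-hand side of \eqref{sieve} tends to $-\frac1L\sum_{n\in\Omega}n\chi(n)$. If $\sum_kf_kq^k\in\Z_{(p)}[q]$ is congruent to $F$ modulo $(q)_{L^2}$, then the left-hand side tends to $\sum_kf_kw(k)\in\Z_{(p)}$. So the $p$-part $p^e$ of $L$ divides $\sum_{n\in\Omega}n\chi(n)$. Multiplying by the order of the stabilizer of $n_0$, we obtain
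\begin{equation*}
\sum_{\epsilon\in W_L}\epsilon n_0\,\chi(\epsilon n_0)\equiv0\pmod{p^e}.
\end{equation*}
Take $L=Mp^i$ with $i\geq2$. Then $W_L$ is the disjoint union of $W_{L,p}$ and $-W_{L,p}$, and $W_{L,p}\to W_{M,p}$ is a bijection. The congruence becomes
\begin{equation*}
2n_0\sum_{\epsilon\in W_{M,p}}\chi(\epsilon n_0)\equiv0\pmod{p^e}.
\end{equation*}
Letting $i\to\infty$ shows that the sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Part ($i$) follows from Lemmas \ref{suff} and \ref{nec}. Applying it to nonzero multiples of $\chi$ gives the second sentence of ($ii$).

Suppose that $\chi$ is $p$-balanced for every $p$. The rings $\Hab_{(p)}$ embed in $\varprojlim\Q[q]/((q)_n)$, whose elements are determined by their expansions at the roots of unity. Their intersection is $\Hab$, because each $\Z[q]/((q)_n)$ is a free abelian group. It is therefore enough to represent $\frac12\theta_\nu(\chi;q)$ in each $\Hab_{(p)}$. By ($i$), only $p=2$ remains.

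We define a function $\psi$ of period $M$ on each $W_M$-orbit $\Omega$ separately. If $\Omega$ is a single point, then $\chi$ vanishes there by \eqref{balanced}, and we put $\psi=0$. In particular $\psi(0)=0$. Otherwise, choose a prime $\ell$ such that the elements of $\Omega$ take two distinct values modulo the $\ell$-part of $M$, taking $\ell=2$ if possible. These values split $\Omega$ into two $W_{M,\ell}$-orbits, $\Omega^+$ and $\Omega^-=-\Omega^+$. Put $\psi=\chi$ on $\Omega^+$ and $\psi=0$ on $\Omega^-$.

Since $\chi$ is $\ell$-balanced, $\psi$ sums to zero over each of $\Omega^\pm$. The $W_{M,2}$-orbits in $\Omega$ are $\Omega^\pm$ if $\ell=2$, and $\Omega$ itself otherwise. So $\psi$ is $2$-balanced. Moreover $\chi(n)=\psi(n)-(-1)^\nu\psi(-n)$, which gives
\begin{equation*}
\frac12\theta_\nu(\chi;q)=\sum_{n\geq1}n^\nu\psi(n)q^{\frac{n^2-a}{b}}-\frac12\sum_{n\in\Z}n^\nu\psi(n)q^{\frac{n^2-a}{b}}.
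\end{equation*}
By Lemma \ref{suff}, the first sum is represented in $\Hab_{(2)}$ and the second is $O(h^\infty)$. This proves ($ii$).

The first equivalence in ($iii$) follows from ($ii$) and Lemma \ref{nec}. For the second, let $\mu_\zeta$ be the mean value of $\chi(n)\zeta^{(n^2-a)/b}$. Lemma \ref{EM} gives, for some constant $\gamma_\zeta$,
\begin{equation*}
\theta_1(\chi;q)=\frac{b\mu_\zeta}{2h}+\gamma_\zeta+O(h),\qquad\sum_{n\in\Z}\chi(n)q^{\frac{n^2-a}{b}}=\mu_\zeta e^{ah/b}\sqrt{\frac{\pi b}{h}}+O(h^\infty).
\end{equation*}
So the finiteness of all radial limits, and the vanishing of the theta function at all cusps, are both equivalent to the vanishing of every $\mu_\zeta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{brieskorn}]
No nonempty sum of terms $\pm u_i/m_i$ with distinct $i$ is an integer, so the eight classes $n_\eta$ are distinct modulo $2N$. Since $n_{-\eta}\equiv-n_\eta$, the function $\chi$ is odd. If $\eta'$ is obtained from $\eta$ by changing the $i$th sign, then
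\begin{equation*}
n_\eta+n_{\eta'}\equiv0\pmod{2m_i},\qquad n_\eta-n_{\eta'}\equiv0\pmod{2N/m_i}.
\end{equation*}
It follows that all of the $n_\eta^2$ are congruent modulo $4N$. It also follows that $n_{\eta'}\equiv\epsilon_in_\eta\pmod{2N}$, where $\epsilon_i\in W_{2N}$ is $-1$ at the primes dividing $m_i$ and $1$ at the others. Thus $\chi(\epsilon_in)=-\chi(n)$ for all $n$. Given a prime $p$, choose $i$ with $p\nmid m_i$. Then $\epsilon_i\in W_{2N,p}$, so $\chi$ is $p$-balanced, and Theorem \ref{class} applies.
\end{proof}

\section{Conclusion}
Comparing Theorems \ref{main} and \ref{torus} with earlier strange identities produces identities between $q$-series at roots of unity. The simplest comes from \eqref{Zagier} and the case $(s,t,u,v)=(2,3,1,1)$ of \eqref{torusid}. In $\Hab$ we have
\begin{equation*}
\sum_{n\geq0}(q)_n=\sum_{n\geq1}\frac{q^n}{1-q^n}\sum_{j=0}^{n-1}(-1)^jq^{\binom{j+1}{2}}\qbin{n-1}{j}\left(q^{6j^2+5j+1}-q^{6j^2+j}\right).
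\end{equation*}
At $q=1$ this reads $1=-1+2$, and at $q=-1$ it reads $1+2=1-10+0+12$.

Several results, on dissections \cite{AKL}, congruences \cite{GKR} and resurgence \cite{CFGOW}, apply to an element of $\Hab$ that is assumed to satisfy a strange identity. Theorem \ref{class} decides which series \eqref{thetadef} are represented by such an element, and Theorem \ref{torus} writes one down for each of the functions \eqref{toruschar}.

Two questions about the form of the identities are not settled here. First, for $\nu=0$ our $q$-hypergeometric series depends on $\gcd(A,d)$, so the roots of unity are covered by finitely many series rather than by one. A similar splitting occurs for the invariants of rational homology spheres \cite{BBL}. In the setting of Corollary \ref{brieskorn} one may hope for a single series, as in the families of \cite{LOS}. Second, the factor $1-q^n$ in \eqref{torusid} cancels only after the inner sum has been carried out. We do not know a multisum without denominators, like Hikami's for $s=2$, which works for all $s,t,u,v$.

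\end{document}
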